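\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}

\title{The KPZ relation for box-counting, packing and intermediate dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The KPZ relation determines the Hausdorff dimension of a deterministic set in a
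random geometry from its Euclidean Hausdorff dimension. Falconer and Troscheit
[Comm.\ Math.\ Phys.\ 399 (2023)] showed that there is no such relation for the
box-counting dimension, and for general sets they obtained only bounds. We
determine the almost sure box-counting and intermediate dimensions of every set,
and the packing dimension of every analytic set, by capacity formulas. The
results hold for Mandelbrot cascades, the Liouville quantum gravity measure and
the Liouville quantum gravity metric. For the upper box-counting and packing
dimensions, we also find exactly which pairs of Euclidean and quantum dimensions
occur.
\end{abstract}

\maketitle

\section{Introduction}

The Knizhnik--Polyakov--Zamolodchikov (KPZ) relation \cite{KPZ} converts the
Euclidean dimension of a set into its dimension in a random geometry built from
multiplicative chaos; see \cite{RV14} for a survey. For the Hausdorff dimension
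it is a theorem. Our subject is the corresponding problem for the box-counting,
packing and intermediate dimensions.

Let $\I=[0,1)^d$, and let $\D_k$ be the partition of $\I$ into half-open dyadic
cubes of side $2^{-k}$. We call $k$ the \emph{level} of these cubes. The symbol
$\log$ denotes the logarithm to base $2$. Each of the following settings
provides a random size $\rho(U)$ for sets $U\subset\I$, a function $\zeta$, and
a number $s_*$.

\begin{setting}\label{set:cascade}
Let $d=1$. Let $W>0$ be a non-constant random variable with $\E W=1$,
$\E(W\log W)<1$, and $\E W^t<\infty$ for $t$ in a neighbourhood of $[0,1]$.
Attach independent copies $W_I$ of $W$ to the dyadic intervals, and let
$I_k(x)\in\D_k$ contain $x$. The \emph{Mandelbrot cascade} $\mu$ is the weak
limit of $W_{I_1(x)}\cdots W_{I_k(x)}\,dx$. With $f(x)=\mu([0,x])$, put
\[
\rho(U)=\operatorname{diam}f(U),\qquad \zeta(t)=t-\log\E W^t,\qquad s_*=1.
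\]
\end{setting}

\begin{setting}\label{set:measure}
Let $d=2$, $0<\gamma<2$ and $Q=2/\gamma+\gamma/2$. Let $h$ be the whole-plane
Gaussian free field, with circle averages $h_r(x)$ and normalization $h_1(0)=0$.
Let $\mu_h$ be its \emph{Liouville quantum gravity (LQG) measure} \cite{DS}. Put
\[
\rho(U)=\inf\{\mu_h(B): B\supset U \text{ a closed disc}\},\qquad
\zeta(t)=\gamma Qt-\gamma^2t^2/2,\qquad s_*=1.
\]
\end{setting}

\begin{setting}\label{set:metric}
With $d,\gamma,Q,h$ as above, let $D_h$ be the \emph{LQG metric}
\cite{DDDF,GM}, let $d_\gamma$ be the dimension exponent of $\gamma$-LQG, and
let $\xi=\gamma/d_\gamma$. Put
\[
\rho(U)=\sup_{z,w\in U}D_h(z,w),\qquad
\zeta(t)=\xi Qt-\xi^2t^2/2,\qquad s_*=d_\gamma.
\]
\end{setting}

In each case $\zeta$ is smooth near $[0,s_*]$, with $\zeta''<0$, $\zeta(0)=0$,
$\zeta(s_*)=d$ and $\zeta'(s_*)>0$. We write $\zeta^{-1}$ for the inverse of
$\zeta\colon[0,s_*]\to[0,d]$.

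\begin{definition}[quantum dimensions]
Let $E\subset\I$ be non-empty and $0<\theta\le1$. For $s\ge0$, $R\in\N$ and
$r=2^{-R}$, let
\[
H^s_{\theta,R}(E)=\inf\Big\{\sum_i\max\{\rho(U_i),r^{1/\theta}\}^s:\
E\subset\bigcup_iU_i,\ \rho(U_i)\le r\Big\},
\]
and define
\[
\ldim^\rho_\theta E=\inf\{s:\liminf_{R\to\infty}H^s_{\theta,R}(E)=0\},\qquad
\udim^\rho_\theta E=\inf\{s:\lim_{R\to\infty}H^s_{\theta,R}(E)=0\}.
\]
For $\theta=1$ these are the \emph{quantum box-counting dimensions}
$\ldim^\rho_{\rm B}E$ and $\udim^\rho_{\rm B}E$. The \emph{quantum packing
dimension} is
$\dim^\rho_{\rm P}E=\inf\{\sup_i\udim^\rho_{\rm B}E_i: E=\bigcup_{i\in\N}E_i\}$.
\end{definition}

For the Euclidean diameter in place of $\rho$, this gives the intermediate
dimensions of Falconer, Fraser and Kempton \cite{FFK} and the usual box-counting
and packing dimensions. In Setting~\ref{set:cascade} the quantum dimensions are
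the ordinary dimensions of $f(E)$. In Setting~\ref{set:metric} they are those of
the metric space $(E,D_h)$.

The relation $\dim_{\rm H}E=\zeta(\dim^\rho_{\rm H}E)$ for Hausdorff dimension
was proved by Benjamini and Schramm \cite{BS} for cascades, by Rhodes and Vargas
\cite{RV11} for multiplicative chaos, and by Gwynne and Pfeffer \cite{GP} for
the LQG metric. Duplantier and Sheffield \cite{DS} proved a Minkowski-type
version which concerns \emph{expected} quantum areas. Ang, Falconet and Sun
\cite{AFS} showed that the LQG metric space itself has box-counting dimension
$d_\gamma$.

The closest earlier work is that of Falconer and Troscheit \cite{FT}. They
computed $\dim_{\rm B}f(E)$ in the cascade model for sequences such as
$E=\{k^{-p}\}_{k\ge2}$, and found that the KPZ formula fails. For general
compact sets they proved that, almost surely,
\begin{equation}\label{eq:FT}
\zeta(\udim^\rho_{\rm B}E)\le\udim_{\rm B}E\le\zeta'(0)\,\udim^\rho_{\rm B}E.
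\end{equation}
To our knowledge, the value for a general set has remained unknown in all three
settings. Our first theorem supplies it. It uses the \emph{capacity dimensions}
$\ldim^\zeta_\theta E$, $\udim^\zeta_\theta E$ and $\dim^\zeta_{\rm P}E$ of
Definition~\ref{def:cap}, which are deterministic and depend on the model only
through $\zeta$.

\begin{theorem}\label{thm:main}
Let $E\subset\I$ be non-empty. In each of
Settings~\ref{set:cascade}--\ref{set:metric} the following hold.
\begin{enumerate}[(i)]
\item For every $0<\theta\le1$, almost surely
\[
\ldim^\rho_\theta E=\ldim^\zeta_\theta E\quad\text{and}\quad
\udim^\rho_\theta E=\udim^\zeta_\theta E.
\]
\item If $E$ is analytic, then almost surely
$\dim^\rho_{\rm P}E=\dim^\zeta_{\rm P}E$.
\end{enumerate}
\end{theorem}

The formula leads to the optimal replacement for \eqref{eq:FT}. Let
$\dim_{\rm A}$ denote the Assouad dimension, and for $a>0$ put
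\[
\zeta_a(s)=\frac{a\,\zeta'(0)s}{a-\zeta(s)+\zeta'(0)s}.
\]

\begin{theorem}\label{thm:range}
In each of the three settings, let $(\alpha,\Delta)$ denote the almost sure
value of $(\udim_{\rm B}E,\udim^\rho_{\rm B}E)$ or, for analytic $E$, of
$(\dim_{\rm P}E,\dim^\rho_{\rm P}E)$.
\begin{enumerate}[(i)]
\item We have $\Delta\le s_*$. If $a>0$ and $\dim_{\rm A}E\le a\le d$, then
\[
\zeta(\Delta)\le\alpha\le\zeta_a(\Delta).
\]
In particular, $\alpha=\zeta(\Delta)$ whenever $\alpha=\dim_{\rm A}E$.
\item Every pair in $[0,d]\times[0,s_*]$ with
$\zeta(\Delta)\le\alpha\le\zeta_d(\Delta)$ is attained by a compact set, for
both notions of dimension at once.
\end{enumerate}
\end{theorem}

For $0<s<s_*$ we have $\zeta(s)<\zeta_d(s)<\zeta'(0)s$. So the second bound in
\eqref{eq:FT} is not sharp, and the KPZ formula also fails for the packing
dimension, which countable examples cannot detect.

We follow the capacity method of Falconer \cite{Fa} and of Burrell, Falconer and
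Fraser \cite{BFF}, in the form given to it by Z.~Feng \cite{Fe} for self-affine
codings. In Feng's argument the kernel is optimized over the admissible covering
scales. The potential of an equilibrium measure then assigns to each point both
a cylinder and a scale at which that cylinder is cut up. There one kernel is
enough, and the resulting cover works for every value of the parameter.

In a random geometry the size of a cube fluctuates on an exponential scale. We
therefore use one kernel for each large deviation history of these sizes, and
the cubes selected by its equilibrium measure serve two purposes. The large
cubes show that the history does not occur inside them, and the small ones are
cut up to form the cover. The first purpose comes from Lyons's capacity
criterion for percolation on trees \cite{Ly} and from its applications to
tree-indexed random walks \cite{LP,BP}. The constraint that a history be
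affordable at every level is familiar from Derrida's generalized random energy
model \cite{De}. Our lower bound uses a truncated second moment, as in
\cite{Be}. The role of the Assouad dimension parallels \cite{FFS}.

Section~\ref{sec:prelim} defines the capacity dimensions and collects what we
need from the three models. The two inequalities in Theorem~\ref{thm:main}(i)
are proved in Sections~\ref{sec:UB} and~\ref{sec:LB}. Section~\ref{sec:pack}
treats the packing dimension and Theorem~\ref{thm:range}. The last section
characterizes the sets whose upper box-counting dimension obeys the KPZ formula.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, the constants in $\lesssim$, $\approx$ and $O(\cdot)$
depend only on the setting, $\theta$ and $s$. The letter $c$ denotes positive
constants which may change from line to line and may depend on further fixed
parameters, but never on $R$. We write $x_I$ for the centre of a cube $I$, and
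$\D_k(E)$ for the cubes of $\D_k$ that meet $E$. For a finite measure $\nu$ on
$\I$, let $\|\nu\|$ be its total mass and
$e_k(\nu)=\sum_{I\in\D_k}\nu(I)^2$.

\subsection{Capacity dimensions}
Put $\iota(t)=\zeta(t)-t\zeta'(t)$. Since $\zeta''<0$,
\begin{equation}\label{eq:concave}
\iota(t)+s\zeta'(t)-\zeta(s)\gtrsim(t-s)^2
\end{equation}
uniformly for $t\in[0,s_*]$ and $s$ in a neighbourhood of $[0,s_*]$. In
particular $\iota(t)\gtrsim t^2$. A \emph{tilt} is a sequence
$\bt=(t_i)_{i\ge1}$ in $[0,s_*]$. For a tilt and $k\ge0$ let
\[
\sigma_k=\sum_{i\le k}\zeta'(t_i),\qquad J_k=\sum_{i\le k}\iota(t_i).
\]
One should think of $2^{-\sigma_k}$ as the size of a cube of level $k$ with
history $\bt$, and of $2^{-J_k}$ as the probability of this history. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
0\le k\zeta'(0)-\sigma_k\lesssim\sum_{i\le k}t_i\lesssim\sqrt{kJ_k}.
\end{equation}

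Fix $\theta$, $s$ and $r=2^{-R}$. Let $n=n(\bt)$ be the least integer with
$\sigma_n\ge R/\theta$. Then $n\approx R$, uniformly in $\bt$. For
$0\le k\le n$ define
\[
w_k=\begin{cases}
\max\{2^{-\sigma_k},r^{1/\theta}\}^s&\text{if }2^{-\sigma_k}\le r,\\
1&\text{otherwise,}
\end{cases}
\qquad g_k=2^{-J_k}w_k.
\]
Both sequences are non-increasing, and $g_0=1$. The \emph{kernel} of $\bt$ is
$K_\bt(x,y)=1/g_k$, where $k\le n$ is the largest level at which $x$ and $y$ lie
in the same cube. The energy $\mathcal E_\bt(\nu)=\iint K_\bt\,d\nu\,d\nu$
satisfies
\begin{equation}\label{eq:energy}
\max_{k\le n}\frac{e_k(\nu)}{g_k}\le\mathcal E_\bt(\nu)\le
\sum_{k=0}^n\frac{e_k(\nu)}{g_k}.
\end{equation}

\begin{definition}[capacity dimensions]\label{def:cap}
Let
\[
C^s_{\theta,R}(E)=\sup_{\bt}\,\sup_{\nu}\ \mathcal E_\bt(\nu)^{-1}\in(0,1],
\]
where $\nu$ ranges over the finitely supported probability measures on $E$.
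Define
\begin{align*}
\ldim^\zeta_\theta E&=\sup\{s\ge0:\liminf_{R\to\infty}R^{-1}\log C^s_{\theta,R}(E)=0\},\\
\udim^\zeta_\theta E&=\sup\{s\ge0:\limsup_{R\to\infty}R^{-1}\log C^s_{\theta,R}(E)=0\},
\end{align*}
and
$\dim^\zeta_{\rm P}E=\inf\{\sup_i\udim^\zeta_1E_i:E=\bigcup_{i\in\N}E_i\}$.
\end{definition}

The capacity $C^s_{\theta,R}(E)$ is non-increasing in $s$ and non-decreasing in
$E$. It equals $1$ for $s=0$, as the zero tilt shows. The next lemma is the
equilibrium argument of \cite[Section 3]{Fe}, applied to our kernels.

\begin{lemma}\label{lem:cover}
For every tilt there is a cover $\Gamma_\bt$ of $E$ by disjoint dyadic cubes $I$
of levels $k(I)\le n$ such that
\[
\sum_{I\in\Gamma_\bt}g_{k(I)}\le(n+1)\,C^s_{\theta,R}(E).
\]
\end{lemma}

\begin{proof}
The energy is a quadratic form in the probability vector
$(\nu(I))_{I\in\D_n(E)}$, so it has a minimizer $\nu$. Differentiating along
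$(1-\lambda)\nu+\lambda\delta_x$ at $\lambda=0$ gives, for every $x\in E$,
\[
\frac1{C^s_{\theta,R}(E)}\le\mathcal E_\bt(\nu)\le\int K_\bt(x,y)\,d\nu(y)
\le\sum_{k=0}^n\frac{\nu(I_k(x))}{g_k},
\]
where $I_k(x)\in\D_k$ contains $x$. Thus $x$ lies in a cube $I$ of some level
$k\le n$ with $g_k\le(n+1)C^s_{\theta,R}(E)\,\nu(I)$. The maximal cubes with
this property are disjoint and cover $E$. Summing over them proves the lemma.
\end{proof}

\subsection{The underlying random walks}
In Setting~\ref{set:cascade} put $X_k(x)=1-\log W_{I_k(x)}$. In
Settings~\ref{set:measure} and~\ref{set:metric} put $\beta=\gamma$ and
$\beta=\xi$ respectively, and
\[
X_k(x)=\beta Q-\frac{\beta}{\ln2}\big(h_{2^{-k}}(x)-h_{2^{-k+1}}(x)\big).
\]
For a given tilt, define
\[
S_k(x)=\sum_{i\le k}X_i(x),\qquad M_k(x)=\prod_{i\le k}2^{\zeta(t_i)-t_iX_i(x)}.
\]

\begin{lemma}\label{lem:model}
In each setting there is an almost surely finite random variable $\Xi\ge1$ for
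which the following hold.
\begin{enumerate}[(P1)]
\item For each $x$ the variables $X_k(x)$, $k\ge1$, are i.i.d., with
$\E2^{-tX_k(x)}=2^{-\zeta(t)}$ for $t$ near $[0,s_*]$. In particular
$\E M_k(x)=1$.
\item If $j\ge0$ and $2^{-j-1}<|x-y|_\infty\le2^{-j}$, then the three families
$(X_k(x))_{k\le j-2}$, $(X_k(x))_{k>j+2}$ and $(X_k(y))_{k>j+2}$ are
independent.
\item For each $t>0$, the expectation $\E2^{t|S_k(x)-S_k(y)|}$ is bounded
uniformly over $k$ and over $x,y$ in a common cube of $\D_k$.
\item There are $p>s_*$ with $\zeta(p)>d$ and variables $Y_I$ with
$\sup_I\E Y_I^p<\infty$ such that, for $I\in\D_k$, the variable $Y_I$ is
independent of $(X_i(x_I))_{i\le k}$ and
$\rho(I)\le\Xi\,2^{-S_k(x_I)}Y_I$.
\item There are variables $Y_I'$ with the following two properties.
\begin{enumerate}[(a)]
\item For each $k$, any set $U$ meets at most nine cubes $I\in\D_k$ with
$\Xi\rho(U)<2^{-S_k(x_I)}Y'_I$.
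\item Given $A,\delta>0$, there is $c>0$ such that
$\E[M_n(x);\,Y_I'<2^{-\delta R}]\le2^{-cR}$ for all large $R$, all tilts, all
$k\le n\le AR$ and all $x\in I\in\D_k$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Setting~\ref{set:cascade}.} Properties (P1)--(P3) are immediate. For
$I\in\D_k$ we have $\rho(I)=\mu(I)=2^{-S_k(x_I)}Y_I$. Here $Y_I$ depends only on
the weights strictly below $I$ and has the law of $Y=\|\mu\|$. It is known that
$\E Y^p<\infty$ if $p>1$ and $\zeta(p)>1$ \cite{KP}, and that
$\E Y^{-t}<\infty$ if $t>0$ and $\E W^{-t}<\infty$ \cite{Mo}. This gives (P4)
with $\Xi=1$.

Take $Y'_I=Y_I$. If $U$ meets three intervals of $\D_k$, its convex hull
contains the middle one, which proves (a). For (b), let $I'$ be the child of $I$
not containing $x$. Then $Y_I\ge W_{I'}Y_{I'}/2$. The right side is independent
of $M_n(x)$ and has a finite negative moment, so Markov's inequality applies.

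\emph{Settings~\ref{set:measure} and~\ref{set:metric}.} We use standard
properties of the free field \cite{DS,GM}. The process
$t\mapsto h_{e^{-t}}(x)-h_1(x)$ is a standard Brownian motion, which gives (P1).
Consider the difference of the uniform probability measures on two concentric
circles. Its logarithmic potential vanishes outside the larger circle and is
constant inside the smaller one. In (P2), the discs $B(x,2^{-j-2})$ and
$B(y,2^{-j-2})$ are disjoint and lie in $B(x,2^{-j+2})$. Hence the three jointly
Gaussian families are uncorrelated, and so independent.

For $I\in\D_k$, the field $\tilde h=h(x_I+2^{-k}\,\cdot)-h_{2^{-k}}(x_I)$ has
the law of $h$. By the same property of potentials, its restriction to the unit
disc $\mathbb D$ is independent of $(X_i(x_I))_{i\le k}$. Scale invariance also
shows that the centred Gaussian variables in (P3) have bounded variance, which
proves (P3).

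Under $z\mapsto x_I+2^{-k}z$, the measure $\mu_h$ (respectively, the metric
$D_h$) corresponds to $\mu_{\tilde h}$ (respectively, $D_{\tilde h}$) multiplied
by $e^{\beta h_1(x_I)}2^{-S_k(x_I)}$. Put
$\Xi=\exp(\beta\sup_{\I}|h_1|)$ and $P=[-\frac12,\frac12]^2$.

In Setting~\ref{set:measure}, let $Y_I$ be the $\mu_{\tilde h}$-mass of the disc
circumscribed about $P$. Let $Y'_I$ be the least $\mu_{\tilde h}$-mass of the
$144$ grid squares of side $1/4$ in $3P$. These variables have finite moments of
every order in $(-\infty,4/\gamma^2)$ \cite[Theorems 2.11 and 2.12]{RV14}.

In Setting~\ref{set:metric}, let $Y_I$ be the diameter of $P$ for the internal
metric of $D_{\tilde h}$ on $\mathbb D$, and let
$Y_I'=D_{\tilde h}(P,\partial(3P))$. Then $Y_I$ has finite moments of every
order below $4d_\gamma/\gamma^2$, and $Y_I'$ has all negative moments
\cite[Propositions 3.9 and 3.1]{DFGPS}.

In both cases $Y_I$ is determined by $\tilde h|_{\mathbb D}$, so (P4) holds for
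$p$ slightly larger than $s_*$. Since $\E M_n(x)^2\le2^{O(n)}$ and $Y_I'$ has
all negative moments, (b) follows from the Cauchy--Schwarz inequality.

For (a), suppose that $U$ meets $I$ and is not contained in the concentric
square $3I$. A disc containing $U$ then contains a disc of diameter $2^{-k}$
meeting $I$, and therefore a dyadic square of level $k+2$ in $\overline{3I}$.
Also, any path from $U\cap I$ to $U\setminus3I$ meets $\partial(3I)$. In either
setting we get $\Xi\rho(U)\ge2^{-S_k(x_I)}Y'_I$. So if $U$ meets a cube $I$ as
in (a), then $U\subset3I$, and $U$ meets at most nine cubes of $\D_k$.
\end{proof}

Multiplying $\rho$ by a positive constant does not change the quantum
dimensions. Indeed, after a bounded shift of $R$ an admissible cover stays
admissible, and its sum changes by a bounded factor. This applies pathwise to
the random constant $\Xi$. We therefore \emph{replace $\rho$ by $\rho/\Xi$ in
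Section~\ref{sec:UB} and by $\Xi\rho$ in Section~\ref{sec:LB}}, which removes
$\Xi$ from (P4) and (P5) respectively.

\section{Proof of Theorem~\ref{thm:main}(i): the upper bound}\label{sec:UB}

\begin{proposition}\label{prop:UB}
Fix $\theta$, $s$ and $\varepsilon>0$. There is $c>0$ such that, for every large
$R$ with $C^s_{\theta,R}(E)\le2^{-\varepsilon R}$, we have
$H^s_{\theta,R}(E)\le2^{-\varepsilon R/2}$ outside an event of probability at
most $2^{-cR}$.
\end{proposition}

\begin{proof}
Fix $A$ with $A(\zeta(p)-d)\ge p/\theta+1$ and $A\zeta'(s_*)\ge1/\theta$. Let
$L$ be a large integer, to be chosen at the end. Implied constants will not
depend on $L$, and $R$ will be large in terms of $L$. Put
$m=\lceil AR/L\rceil$ and $N=Lm$. Then $m=O(R/L)$, $N=O(R)$, and $n(\bt)\le N$
for every tilt.

Let $\Omega_R$ be the event on which the following two conditions hold:
\begin{itemize}
\item $\rho(I)\le r^{1/\theta}$ for all $I\in\D_N$;
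\item $|S_k(x)-S_k(y)|\le R/L^2$ whenever $k\le N$ and $x,y$ are centres of
cubes of levels at most $N$ that lie in a common cube of $\D_k$.
\end{itemize}
By (P1) and (P4), the first condition fails with probability
$\lesssim2^{N(d-\zeta(p))+pR/\theta}\le2^{-R}$. The second involves $2^{O(R)}$
inequalities, so by (P3) with $t$ large it fails with probability at most
$2^{-R}$. Thus $\Prob(\Omega_R^c)\lesssim2^{-R}$.

\smallskip
\emph{Step 1: types.} Let $x$ be the centre of a cube of $\D_N$. For
$1\le j\le L$ put $V_j=S_{jm}(x)-S_{(j-1)m}(x)$. Let $\tau_j$ be the largest
$\tau\in\{0,s_*/L,2s_*/L,\dots,s_*\}$ with $V_j\le m\zeta'(\tau)$, and let
$\tau_j=0$ if there is none. The \emph{type} of $x$ is the tilt which equals
$\tau_j$ on $((j-1)m,jm]$ and vanishes after $N$. There are at most $(L+1)^L$
types.

Put $a_j=m\zeta'(\tau_j)-V_j$. By the choice of $\tau_j$ we always have
$\tau_ja_j\ge0$, and $a_j\le O(m/L)$ if $\tau_j<s_*$. For $k=jm$, computing
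with the type of $x$,
\[
\log M_k(x)-J_k=\sum_{l\le j}\tau_la_l\ge s_*\sum_{l\le j,\ \tau_l=s_*}a_l\ge0
\]
and
\[
\sigma_k-S_k(x)=\sum_{l\le j}a_l\le\sum_{l\le j,\ \tau_l=s_*}a_l+O(m).
\]
Hence
\begin{equation}\label{eq:type}
\log M_k(x)\ge J_k+s_*\big(\sigma_k-S_k(x)\big)_+-O(R/L).
\end{equation}

Now fix a deterministic tilt $\bt$ among the possible types, a multiple $k\le N$
of $m$, and $I\in\D_k$. Let $F_I=F_I(\bt)$ be the event that $\Omega_R$ holds
and that $I$ contains the centre $x$ of a cube of $\D_N$ of type $\bt$. Let $y$
be the centre of a dyadic subcube of $I$ of level at most $N$. On $\Omega_R$,
each $V_l$ with $lm\le k$ changes by at most $2R/L^2$ when $x$ is replaced by
$y$. So on $F_I$ the inequality \eqref{eq:type} also holds at $y$. That is,
\begin{equation}\label{eq:indicator}
\one_{F_I}\le2^{O(R/L)-J_k}\,M_k(y)\,2^{-s_*(\sigma_k-S_k(y))_+}.
\end{equation}
Taking expectations gives
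\begin{equation}\label{eq:probF}
\Prob(F_I)\le2^{O(R/L)-J_k}.
\end{equation}

\smallskip
\emph{Step 2: cutting up a cube.} Let $u\in[r^{1/\theta},r]$, and let
$I'\subset I$ have level $k'\le N$ and centre $y$. By (P4),
\[
\one_{\{\rho(I')>u\}}\le u^{-s_*}2^{-s_*S_{k'}(y)}Y_{I'}^{s_*}.
\]
Multiply this by \eqref{eq:indicator}, with the positive part dropped. The
variables $M_k(y)$, $S_{k'}(y)-S_k(y)$ and $Y_{I'}$ are independent, and
$\zeta(s_*)=d$. Therefore
\[
\Prob\big(F_I\cap\{\rho(I')>u\}\big)\le
2^{O(R/L)-J_k}\Big(\frac{2^{-\sigma_k}}u\Big)^{s_*}2^{-d(k'-k)}.
\]
Let $Z(I,u)$ be the number of maximal dyadic subcubes of $I$ of size at most
$u$. On $\Omega_R$ these subcubes cover $I$. Each of them is either $I$ itself
or a child of a cube $I'\subset I$ of level less than $N$ with $\rho(I')>u$.
Summing over $I'$ and using \eqref{eq:probF}, we obtain
\begin{equation}\label{eq:chop}
\E\big[\one_{F_I}Z(I,u)\big]\le
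N\,2^{O(R/L)-J_k}\max\Big\{1,\Big(\frac{2^{-\sigma_k}}u\Big)^{s_*}\Big\}.
\end{equation}

\smallskip
\emph{Step 3: the cover.} For each type $\bt$ take the deterministic cover
$\Gamma_\bt$ of Lemma~\ref{lem:cover}. For $I\in\Gamma_\bt$ of level $k$, let
$\hat I\supset I$ be the cube of level $\hat k=m\lfloor k/m\rfloor$. Note that
$J_k-J_{\hat k}$ and $\sigma_k-\sigma_{\hat k}$ are $O(R/L)$.

Call $I$ \emph{large} if $2^{-\sigma_k}>r$. Then $g_k=2^{-J_k}$, and
\eqref{eq:probF} gives
\[
\Prob(F_{\hat I})\le2^{O(R/L)}g_k.
\]
Otherwise call $I$ \emph{small}, and put
$u_I=\max\{2^{-\sigma_k},r^{1/\theta}\}$. Then $g_k=2^{-J_k}u_I^s$, and
\eqref{eq:chop} gives
\[
\E\big[\one_{F_{\hat I}}Z(\hat I,u_I)\,u_I^s\big]\le N\,2^{O(R/L)}g_k.
\]
Sum these bounds over $I\in\Gamma_\bt$ and over all types. By
Lemma~\ref{lem:cover}, the total is at most
$(L+1)^L(N+1)^2\,2^{O(R/L)-\varepsilon R}$. Choose $L$ so that this is at most
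$2^{-3\varepsilon R/4}$ for large $R$. By Markov's inequality, outside an event
of probability at most $2^{-cR}$, the event $\Omega_R$ holds, no event
$F_{\hat I}(\bt)$ with $I\in\Gamma_\bt$ large occurs, and
\begin{equation}\label{eq:total}
\sum_{\bt}\ \sum_{I\in\Gamma_\bt\text{ small}}
\one_{F_{\hat I}(\bt)}Z(\hat I,u_I)\,u_I^s\le2^{-\varepsilon R/2}.
\end{equation}

Suppose that all this holds, and let $z\in E$. Let $\bt$ be the type of the
centre of $I_N(z)$, and let $I\in\Gamma_\bt$ contain $z$. Then $F_{\hat I}(\bt)$
occurs, so $I$ is small. Thus the cubes counted in \eqref{eq:total} cover $E$.
Those counted by $Z(\hat I,u_I)$ have size at most $u_I\in[r^{1/\theta},r]$.
Hence $H^s_{\theta,R}(E)\le2^{-\varepsilon R/2}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}(i)]
If $s>\udim^\zeta_\theta E$, then for some $\varepsilon>0$ we have
$C^s_{\theta,R}(E)\le2^{-\varepsilon R}$ for all large $R$. By
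Proposition~\ref{prop:UB} and the Borel--Cantelli lemma,
$H^s_{\theta,R}(E)\to0$ almost surely. If $s>\ldim^\zeta_\theta E$, the same
argument works along a deterministic subsequence. Letting $s$ decrease along the
rationals gives both upper bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i): the lower bound}\label{sec:LB}

A direct second moment argument succeeds only with probability $2^{-o(R)}$. To
obtain a summable probability of failure, we switch off a cheap initial part of
the tilt.

\begin{proposition}\label{prop:LB}
Fix $\theta$ and $s$. For every small $\delta>0$ there is $c>0$ such that, for
every large $R$ with $C^s_{\theta,R}(E)>2^{-\delta R}$, we have
$H^s_{\theta,R}(E)\ge2^{-O(\sqrt\delta R)}$ outside an event of probability at
most $2^{-cR}$. The implied constant does not depend on $\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:energy} there are a tilt $\bt$ and a probability measure $\nu$ on
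$E$ with
\begin{equation}\label{eq:nu}
e_k(\nu)\le2^{\delta R-J_k}w_k\qquad(0\le k\le n).
\end{equation}
Move the mass of each cube of $\D_n(E)$ to its centre. This does not affect
\eqref{eq:nu}. Let $\mathcal X$ be the set of these centres.

Let $k_0$ be the least $k\le n$ with $J_k\ge5\delta R$, and let $k_0=n$ if there
is none. Let $\bt'$ be obtained from $\bt$ by replacing $t_1,\dots,t_{k_0}$ by
$0$, and denote its sums by $\sigma'_k$ and $J'_k$. By \eqref{eq:CS},
\begin{equation}\label{eq:prime}
J'_k=(J_k-J_{k_0})_+,\qquad0\le\sigma'_k-\sigma_k\lesssim\sqrt\delta R.
\end{equation}
In this proof $M_k$ is formed with $\bt'$, while $n$ and $w_k$ still refer to
$\bt$.

\smallskip
\emph{Step 1: a random measure.} For $x\in\mathcal X$ let $G_x$ be the event
that, for all $k\le n$,
\[
|\log M_k(x)-J'_k|\le\delta R,\qquad S_k(x)\le\sigma'_k+\delta R,\qquad
Y'_{I_k(x)}\ge2^{-\delta R}.
\]
Under the probability $M_n(x)\,d\Prob$, the variables $X_1(x),\dots,X_n(x)$ are
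independent with means $\zeta'(t'_i)$, and they have a uniformly bounded
exponential moment. Moreover
$\log M_k(x)-J_k'=-\sum_{i\le k}t'_i\big(X_i(x)-\zeta'(t_i')\big)$. Since
$n=O(R)$, Chernoff's bound and (P5)(b) give $\E[M_n(x);G_x]\ge1-2^{-cR}$. Define
a random measure $\eta$ on $\mathcal X$ by
\[
\eta(\{x\})=\nu(\{x\})\,M_n(x)\,\one_{G_x}.
\]
Then $\E\|\eta\|\ge1-2^{-cR}$.

\smallskip
\emph{Step 2: second moments.} For distinct $x,y\in\mathcal X$, define
$j=j(x,y)\in[0,n]$ by $2^{-j-1}<|x-y|_\infty\le2^{-j}$, and put $j(x,x)=n$.
Points with $j(x,y)=j$ lie in equal or adjacent cubes of $\D_j$. So by
\eqref{eq:nu},
\begin{equation}\label{eq:pairs}
(\nu\times\nu)\{j(x,y)=j\}\le3^de_j(\nu)\le3^d\,2^{\delta R-J_j}w_j.
\end{equation}
Let $j^-=\max\{j-2,0\}$ and $j^+=\min\{j+2,n\}$. On $G_x\cap G_y$ we have
$M_{j^+}(x)/M_{j^-}(x)\lesssim2^{2\delta R}$ and
$M_{j^+}(y)\lesssim2^{J_j'+\delta R}$. Hence, on this event,
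\[
M_n(x)M_n(y)\lesssim2^{J'_j+3\delta R}\cdot M_{j^-}(x)\cdot
\frac{M_n(x)}{M_{j^+}(x)}\cdot\frac{M_n(y)}{M_{j^+}(y)}.
\]
The last three factors have mean one and are independent by (P2). (For $x=y$ the
last two are equal to $1$.) It follows that
\begin{equation}\label{eq:two}
\E[M_n(x)M_n(y);G_x\cap G_y]\lesssim2^{J'_j+3\delta R}.
\end{equation}
If $j\le k_0-2$, then $M_n(x)$ and $M_n(y)$ involve only levels beyond $j+2$.
They are then independent, so the left side of \eqref{eq:two} is at most $1$.

If $k_0=n$, then $M_n\equiv1$ and $\|\eta\|\le1$. If $k_0<n$, then
$J'_j-J_j\le-5\delta R+O(1)$ for $j\ge k_0-1$, and we apply \eqref{eq:pairs} and
\eqref{eq:two} to these $j$. In both cases
\[
\E\|\eta\|^2\le1+O(n2^{-\delta R}).
\]
So $\operatorname{Var}\|\eta\|\le2^{-cR}$. Points in a common cube of $\D_k$
have $j(x,y)\ge k$, so \eqref{eq:pairs} and \eqref{eq:two} also give
\[
\E\,e_k(\eta)\lesssim\sum_{j=k}^n2^{4\delta R}w_j\lesssim n\,2^{4\delta R}w_k.
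\]
We now apply the inequalities of Chebyshev and Markov, and (P3) with a union
bound. Outside an event of probability at most $2^{-cR}$, we have
$\|\eta\|\ge1/2$ and, for all $k\le n$ and $x\in\mathcal X$,
\begin{equation}\label{eq:good}
e_k(\eta)\le2^{5\delta R}w_k,\qquad|S_k(x)-S_k(x_{I_k(x)})|\le\delta R.
\end{equation}
We assume this from now on.

\smallskip
\emph{Step 3: mass distribution.} For every $k\le n$, delete the cubes
$I\in\D_k$ with $\eta(I)>2^{6\delta R}w_k$. By \eqref{eq:good} the total mass
lost is at most $(n+1)2^{-\delta R}\le1/4$. Move each remaining atom to a point
of $E$ in the same cube of $\D_n$. This produces a measure $\tilde\eta$ on $E$
with
\[
\|\tilde\eta\|\ge1/4,\qquad
\tilde\eta(I)\le2^{6\delta R}w_k\quad(I\in\D_k,\ k\le n).
\]
A cube $I\in\D_k$ with $\tilde\eta(I)>0$ contains a point $x$ for which $G_x$
holds. By \eqref{eq:prime} and \eqref{eq:good}, such a cube satisfies
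\begin{equation}\label{eq:fat}
2^{-S_k(x_I)}Y'_I\ge2^{-\sigma_k'-3\delta R}\ge2^{-\sigma_k-B\sqrt\delta R},
\end{equation}
where $B=O(1)$. We take $\delta$ so small that $B\sqrt\delta<1$.

Let $U$ be any set with $\rho(U)\le r$, and put
$u=\max\{\rho(U),r^{1/\theta}\}$. Let $k'\le n$ be the least level with
$2^{-\sigma_{k'}}\le u$. Then $w_{k'}\le u^s$. Let $k<k'$ be the largest level
with $2^{-\sigma_k-B\sqrt\delta R}>u$, which exists because level $0$ qualifies.
The increments of $\sigma$ are at least $\zeta'(s_*)>0$, so
$k'-k=O(\sqrt\delta R)$. By \eqref{eq:fat} and (P5)(a), the set $U$ meets at
most nine cubes of $\D_k$ that carry $\tilde\eta$-mass. Therefore
\[
\tilde\eta(U)\le9\cdot2^{d(k'-k)}\cdot2^{6\delta R}w_{k'}
\le2^{O(\sqrt\delta R)}\max\{\rho(U),r^{1/\theta}\}^s.
\]
Summing this over an admissible cover of $E$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}(i)]
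Let $0\le s'<s<\ldim^\zeta_\theta E$. Then $R^{-1}\log C^s_{\theta,R}(E)\to0$.
Apply Proposition~\ref{prop:LB} with $\delta$ small in terms of $s-s'$. By the
Borel--Cantelli lemma, almost surely for all large $R$,
\[
H^{s'}_{\theta,R}(E)\ge2^{(s-s')R}H^s_{\theta,R}(E)\ge1.
\]
Since $H^s_{\theta,R}$ is non-increasing in $s$, this gives
$\ldim^\rho_\theta E\ge s'$. If instead $s<\udim^\zeta_\theta E$, the same
estimate holds along a deterministic subsequence and gives
$\udim^\rho_\theta E\ge s'$. Finally let $s'$ increase along the rationals.
\end{proof}

\section{Packing dimension and the range of the KPZ relation}\label{sec:pack}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Apply part (i) to the pieces of a sequence of nearly optimal deterministic
decompositions of $E$. This gives $\dim^\rho_{\rm P}E\le\dim^\zeta_{\rm P}E$
almost surely.

For the converse we use the following theorem of Solecki \cite{So}. Let
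$\mathcal J$ be a family of closed sets in a Polish space, and call a set
\emph{thin} if countably many members of $\mathcal J$ cover it. Then every
analytic set which is not thin contains a $G_\delta$ set which is not thin.

Let $0\le s<\dim^\zeta_{\rm P}E$, and let $\mathcal J$ consist of the relatively
closed sets in $\I$ with $\udim^\zeta_1\le s$. Then $E$ is not thin, so it
contains a $G_\delta$ set $G$ which is not thin. Fix a countable base of open
sets, and remove from $G$ all basic sets $V$ for which $G\cap V$ is thin. The
remainder $F$ is a non-empty $G_\delta$ set, and $F\cap V$ is not thin for any
basic $V$ meeting $F$. In particular
$\udim^\zeta_1\overline{F\cap V}>s$ for such $V$.

In all three settings $\rho(\overline U)=\rho(U)$, so $\udim^\rho_{\rm B}$ is
unchanged by taking closures. By part (i), almost surely
$\udim^\rho_{\rm B}(F\cap V)>s$ for all basic $V$ meeting $F$. If
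$E=\bigcup_iE_i$, Baire's theorem shows that some $\overline{E_i}$ contains one
of these sets $F\cap V$. Hence $\dim^\rho_{\rm P}E\ge s$ almost surely. \qed

\subsection{Proof of Theorem~\ref{thm:range}}
Here $\theta=1$. Thus $w_k=1$ for $k<n$, $w_n=2^{-sR}$ and $\sigma_n=R+O(1)$.
By \eqref{eq:concave},
\begin{equation}\label{eq:gn}
-\log g_n=J_n+s\sigma_n+O(1)\ge n\zeta(s)+c\sum_{i\le n}(t_i-s)^2-O(1).
\end{equation}
Also, $e_k(\nu)\ge1/\#\D_k(E)$ for every probability measure $\nu$ on $E$. So
\eqref{eq:energy} gives
\begin{equation}\label{eq:count}
\mathcal E_\bt(\nu)^{-1}\le g_k\,\#\D_k(E)\qquad(k\le n).
\end{equation}

\begin{proof}[Proof of (i)]
First let $\alpha=\udim_{\rm B}E$. By Theorem~\ref{thm:main},
$\Delta=\udim^\zeta_1E$. If $s$ is slightly larger than $\zeta^{-1}(\alpha)$,
then $\zeta(s)>\alpha$. By \eqref{eq:gn} and \eqref{eq:count},
$C^s_{1,R}(E)\le2^{-cR}$ for large $R$. Hence
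$\Delta\le\zeta^{-1}(\alpha)\le s_*$.

Suppose that $\alpha>\zeta_a(\Delta)$. Then $\Delta<s_*$, since $\Delta=s_*$
would force $\alpha=a=d=\zeta_d(s_*)$. By continuity there are
$s\in(\Delta,s_*]$, $0<\alpha'<\alpha$ and $a'>a$ with
$\alpha'\ge\zeta_{a'}(s)$. Writing $\kappa=1-\alpha'/a'\in(0,1)$, this
inequality reads
\begin{equation}\label{eq:budget}
\alpha'\ge\kappa s\zeta'(0)+(1-\kappa)\zeta(s).
\end{equation}
As $s\zeta'(0)\ge\zeta(s)$, it implies $\iota(s)\le\zeta(s)\le\alpha'<a'$.

There are infinitely many $N$ with $\#\D_N(E)\ge2^{\alpha'N}$. For such $N$, let
$\nu$ give equal mass to one point of $E$ in each cube of $\D_N(E)$. In the rest
of this paragraph constants may depend on $E$ and $a'$. Since
$a'>\dim_{\rm A}E$, a cube of level $k\le N$ contains $O(2^{a'(N-k)})$ cubes of
$\D_N(E)$. Hence
\[
e_k(\nu)\le\max_{I\in\D_k}\nu(I)\lesssim2^{-a'(k-\kappa N)_+}\qquad(k\le N).
\]
Take $t_i=0$ for $i\le\kappa N$ and $t_i=s$ for $i>\kappa N$, and let
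$R=\lfloor\sigma_N\rfloor$. Then $N-O(1)\le n\le N$, and
\[
J_k=\iota(s)(k-\kappa N)_++O(1),\qquad
J_N+s\sigma_N=N\big(\kappa s\zeta'(0)+(1-\kappa)\zeta(s)\big)+O(1).
\]
The first identity gives $e_k(\nu)/g_k=O(1)$ for $k<n$. The second, together
with \eqref{eq:budget}, gives the same bound for $k=n$. By \eqref{eq:energy},
$C^s_{1,R}(E)\gtrsim1/R$ for infinitely many $R$. This contradicts $s>\Delta$.

The function $\zeta_a$ is an increasing homeomorphism from $[0,\zeta^{-1}(a)]$
onto $[0,a]$. So we have shown that every non-empty $F\subset E$ satisfies
\[
\zeta_a^{-1}(\udim_{\rm B}F)\le\udim^\zeta_1F\le\zeta^{-1}(\udim_{\rm B}F).
\]
Optimizing over countable decompositions of $E$ and using
Theorem~\ref{thm:main}(ii) gives the inequalities for the packing dimension. If
$\alpha=\dim_{\rm A}E>0$, we take $a=\alpha$ and the two bounds coincide. If
$\alpha=0$, then $\Delta=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
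A point and a closed cube deal with $\alpha=0$ and $\alpha=d$. Let $0<\alpha<d$
and $\kappa=1-\alpha/d$. Choose integers $n_j$ with $n_{j-1}<\kappa n_j$ and
$n_{j-1}/n_j\to0$. Let $E_0$ be the compact set of points whose coordinates have
binary digit $0$ at every position outside $\bigcup_j(\kappa n_j,n_j]$. Every
non-empty relatively open subset of $E_0$ has upper box-counting dimension
$\alpha$, so $\dim_{\rm P}E_0=\udim_{\rm B}E_0=\alpha$. Write
$b(k)=\log\#\D_k(E_0)$.

We claim that $\udim^\zeta_1E_0\le\zeta_d^{-1}(\alpha)$. Let
$0<s<\udim^\zeta_1E_0$. By \eqref{eq:count}, along a sequence of values of $R$
there are tilts with
\[
J_k\le b(k)+o(R)\quad(k\le n),\qquad J_n+s\sigma_n\le b(n)+o(R).
\]
Let $j$ be the largest index with $\kappa n_j<n$. Put
$k_1=\lfloor\kappa n_j\rfloor$ and $k_2=\min\{n,n_j\}$. Then $b(k_1)=o(R)$ and
$b(n)=d(k_2-k_1)+o(R)$. Since $sR\le b(n)+o(R)$, we also have $n_j\ge cR$.

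Now $J_{k_1}=o(R)$, so $\sigma_{k_1}=k_1\zeta'(0)+o(R)$ by \eqref{eq:CS}.
Applying \eqref{eq:concave} at the levels in $(k_1,k_2]$, we get
\[
d(k_2-k_1)+o(R)\ge J_{k_2}+s\sigma_{k_2}\ge
s\zeta'(0)k_1+(k_2-k_1)\zeta(s)-o(R).
\]
Use $k_2\le n_j$ and $\zeta(s)\le d$, divide by $n_j$, and let $R\to\infty$.
This gives $(1-\kappa)(d-\zeta(s))\ge\kappa s\zeta'(0)$, which is the inequality
$\zeta_d(s)\le\alpha$. The claim follows. Together with (i), it shows that both
quantum dimensions of $E_0$ are almost surely equal to $\zeta_d^{-1}(\alpha)$.

Finally let $\zeta_d^{-1}(\alpha)\le\Delta\le\zeta^{-1}(\alpha)$. Take a
strongly separated self-similar set $E_1\subset\I$ of dimension
$\zeta(\Delta)\in(0,\alpha]$. Its packing, box-counting and Assouad dimensions
agree, so by (i) both of its quantum dimensions equal $\Delta$. All the
dimensions involved are stable under finite unions. Hence $E_0\cup E_1$ attains
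$(\alpha,\Delta)$.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main} also identifies the sets for which the classical formula
survives. Such a set must carry measures that realize its upper box-counting
dimension at a final scale and are spread out in dimension $\iota(s)$ at all
coarser scales. In Setting~\ref{set:measure}, $\iota(s)=\gamma^2s^2/2$.

\begin{proposition}
Let $\alpha=\udim_{\rm B}E>0$ and $s=\zeta^{-1}(\alpha)$. Then
$\udim^\rho_{\rm B}E=s$ almost surely if and only if the following holds. For
every $\varepsilon>0$ there are infinitely many $N$ for which some finitely
supported probability measure $\nu$ on $E$ satisfies
\[
e_N(\nu)\le2^{\varepsilon N-\alpha N}\quad\text{and}\quad
e_k(\nu)\le2^{\varepsilon N-\iota(s)k}\quad(0\le k\le N).
\]
\end{proposition}

\begin{proof}
Given such $N$ and $\nu$, take $t_i=s$ for all $i$ and
$R=\lfloor N\zeta'(s)\rfloor$. Then $N-O(1)\le n\le N$,
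$e_n(\nu)\lesssim e_N(\nu)$ and $J_N+s\sigma_N=\alpha N$. By \eqref{eq:energy},
$\mathcal E_\bt(\nu)\lesssim N2^{\varepsilon N}$. Since $\varepsilon$ is
arbitrary, $\udim^\zeta_1E\ge s$. The reverse inequality is part of
Theorem~\ref{thm:range}(i).

Conversely, suppose that $\udim^\zeta_1E=s$, and let $0<s'<s$. Along a sequence
of values of $R$ there are $\bt$ and $\nu$ with $e_k(\nu)\le2^{o(n)}g_k$ for all
$k\le n$, where $g_k$ is formed with the exponent $s'$. Since
$e_n(\nu)\ge2^{-\alpha n-o(n)}$, the bound \eqref{eq:gn} gives
\[
e_n(\nu)\le2^{o(n)-n\zeta(s')},\qquad
\sum_{i\le n}(t_i-s')^2\lesssim(s-s')n+o(n).
\]
By the Cauchy--Schwarz inequality,
$|J_k-\iota(s)k|\lesssim n\sqrt{s-s'}+o(n)$ for all $k\le n$. Taking $s'$ close
to $s$ and $N=n$ gives the required measures.
\end{proof}

By conditioning, the theorems apply to random sets that are independent of the
geometry. The exceptional null event depends on the set, so nothing is claimed
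for sets that depend on the field.

The proof of Theorem~\ref{thm:main}(i) uses the models only through
Lemma~\ref{lem:model} and the stated properties of $\zeta$. It uses the
subcriticality condition $\zeta'(s_*)>0$ in both bounds, so critical cascades
and the case $\gamma=2$ are not covered.

\end{document}
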